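\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}

\title{Irrational sextic double solids have at most 60 nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest number of nodes of an irrational nodal sextic double solid. A double cover of $\PP^3$ branched along a nodal sextic with at least $61$ nodes is rational, and there is one with $60$ nodes which is not stably rational. The branch surface of every irrational example with $60$ nodes has eight tropes through one node.

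The upper bound combines the binary code of even sets of nodes with fibrations in cubic surfaces and the minimal model program. The example comes from a K3 surface of Picard number $12$, and it is birational to a quartic threefold with $37$ nodes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F=\{f=0\}\subset\PP^3$ be a complex sextic surface whose only singularities are $\mu$ nodes, and let $Y=\{w^2=f\}$ be the double solid branched along $F$. One has $\mu\le 65$ by \cite{JR}, with equality for Barth's sextic \cite{Ba}.

Cheltsov and Park \cite{CP} proved that $Y$ is irrational whenever it is factorial, for instance when $\mu\le14$. On the other hand $Y$ is never factorial for $\mu\ge53$, and the double solid of Barth's sextic is rational (cf.\ \cite{CP}). One is led to ask how many nodes an irrational $Y$ can have.

For quartic double solids the answer is $10$. The example of Artin and Mumford \cite{AM} has ten nodes, and Cheltsov, Przyjalkowski and Shramov \cite{CPS} proved that eleven nodes imply rationality; the factorial cases left open there were recently treated in \cite{CKPZ}. For sextics, an example with $35$ nodes and an Artin--Mumford obstruction was given in \cite{IKP}, and Kuznetsova \cite{Ku} showed that such obstructions force $F$ to be determinantal of special types. To our knowledge no number of nodes below $65$ was known to imply rationality.

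Recall that a \emph{trope} of $F$ is a plane on which $f$ is a square. Our two results show that the answer for sextics is $60$.

\medskip
\noindent{\bf Main Theorem A.}
{\em Assume that $\mu\ge60$ and that $Y$ is not rational. Then $\mu=60$, and eight tropes of $F$ pass through one node. In particular, every nodal sextic double solid with at least $61$ nodes is rational.}

\medskip
\noindent{\bf Main Theorem B.}
{\em There is a nodal sextic with exactly $60$ nodes whose double solid is not stably rational. This double solid is birational to a nodal quartic threefold with $37$ nodes.}

\medskip
In section 1 we use Beauville's code of even sets of nodes \cite{Be} to show that an irrational $Y$ with $\mu\ge60$ has an equation $w^2=g^2-qs$, with $q$ an irreducible quadric. Then $Y$ is birational to the quartic threefold $qy^2+2gy+s=0$, as in the known proof of rationality for Barth's sextic.

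Sections 2 and 3 bound the class group of this quartic. If it contains a plane we use the residual cubic surfaces, as in \cite{Ch}, \cite{Ka}. If it does not, we use the minimal model program of Kaloghiros \cite{Ka}, in the corrected form given by Prokhorov \cite{Pr}.

The case of equality in section 2 indicates where to look for an example, and section 4 constructs one. The quartic of Main Theorem B has class group of rank $8$. It is therefore also a counterexample to the statement, in the abstract of \cite{Ka}, that terminal quartics with class group of rank at least $6$ are rational.

\medskip
We write $r(X)$ for the rank of the class group of a normal variety $X$, and $h(V)$ for the Hodge number $h^{1,2}$ of a smooth projective threefold $V$. If $\hat Y$ is the blow up of the nodes of $Y$, Clemens' formula \cite{Cl} reads
\begin{equation}\tag{$*$}\label{clemens}
r(Y)-h(\hat Y)=\mu-51 .
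\end{equation}

\section{Finding a contact quadric via coding theory}

We begin with some facts on surfaces over $k=\CC(\tau)$, all of which follow from \cite{Is} and from the $C_1$ property of $k$. A del Pezzo surface of degree at least $5$ over $k$ is $k$-rational. So is a conic bundle over $\PP^1_k$ with at most three singular geometric fibres. A minimal geometrically rational surface which is not $k$-rational has $K^2\le4$ and Picard number at most $2$.

\begin{lem}\label{cubic}
Let $V\to\PP^1$ be a morphism from a normal irrational projective threefold, whose generic fibre $S$ is a smooth cubic surface. Let $k_t$ be the number of irreducible components of the fibre over $t$. Then $S$ contains at most three lines defined over $k$, and
$$r(V)\le 4+\sum_t(k_t-1).$$
\end{lem}

\begin{proof}
The surface $S$ is not $k$-rational. Hence it has no two disjoint $k$-lines, and at most three lines of a smooth cubic can meet pairwise. A minimal model of $S$ is obtained by contracting at most one line, so $\rho(S)\le3$. Finally $r(V)=1+\rho(S)+\sum(k_t-1)$.
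\end{proof}

Suppose that $f=g^2-ac$, where $g$ is a cubic form and $a$ has degree $2$ or $3$. Then $ac$ is squarefree, since $F$ has isolated singularities. The points $a=g=c=0$ are nodes of $F$, and $a,g,c$ are local coordinates at each of them. Therefore the threefold
\begin{equation}\label{small}
Y'=\{ay_0^2+2gy_0y_1+cy_1^2=0\},
\end{equation}
in the appropriate $\PP^1$-bundle over $\PP^3$, is a small resolution of these nodes of $Y$, and is isomorphic to $Y$ elsewhere. If $a$ has degree $2$ we call it a \emph{contact quadric}. If $a$ has degree $3$, then $Y'\subset\PP^1\times\PP^3$ is a fibration in cubic surfaces with smooth generic fibre.

A point of $F$ lying on two tropes is a node. Hence the line common to two tropes is not contained in $F$, and it meets $F$ in at most three points, all of them nodes. A trope through a node is tangent to the tangent cone there. It follows that no three tropes contain a common line.

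\begin{lem}\label{three}
Assume that $\mu\ge60$, that $F$ has no irreducible contact quadric, and that some three tropes have no node in common. Then $Y$ is rational.
\end{lem}

\begin{proof}
The common point of the three tropes is not on $F$. Choose square roots of $f$ on the three planes which agree at this point. They then agree on the three lines of intersection, so they are the restrictions of one cubic form $g$. Thus $f=g^2-ac$, where $a$ is the product of the three linear forms.

Suppose that $Y$ is irrational, and consider any expression $f=g^2-ac$ with $a$ cubic. After a linear change of $(y_0,y_1)$, each fibre of \eqref{small} can play the role of $a$. Hence every fibre is reduced, and by our hypothesis every reducible fibre consists of three tropes. Since $r(Y)\ge9$ by \eqref{clemens}, Lemma \ref{cubic} shows that there are at least three such fibres.

Using two of them we can write $f=g^2-\ell_1\cdots\ell_6$. Each of the ten partitions of the $\ell_i$ into two triples, with products $a$ and $c$, gives a fibration \eqref{small}. Each of these fibrations has a third reducible fibre $\lambda a+2g+\lambda^{-1}c=0$. Let $N$ be a plane of this fibre. It is not one of the six planes, because the base locus $a=g=c=0$ is finite. On $N$ we have $4f=(\lambda a-\lambda^{-1}c)^2$, whence
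$$\{\lambda a,\lambda^{-1}c\}=\{-g+\sqrt f,\,-g-\sqrt f\}.$$
The $\ell_i$ cut six distinct lines on $N$, so $N$ determines the partition. Consequently, if we fix one partition, there are at least $27$ tropes which lie in no fibre of the corresponding fibration.

On such a trope the discriminant of $ay_0^2+2gy_0y_1+cy_1^2$ is a square. So this form splits into two factors which are linear in $(y_0,y_1)$. Neither factor has constant coefficients, since the trope lies in no fibre. The factors therefore have degrees $1$ and $2$ on the plane, and the first one defines a $k$-line on the generic fibre. This line sweeps out the trope, again because the base locus is finite. We get at least $27$ distinct $k$-lines, contradicting Lemma \ref{cubic}.
\end{proof}

\begin{lem}\label{eight}
Assume that at least eight tropes pass through a node $p$. Then in suitable coordinates
$$f=f_2t^4+f_4t^2+f_6,$$
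where $f_i$ is a ternary form of degree $i$, and $f_4^2-4f_2f_6$ is a product of eight tangent lines to the conic $f_2=0$. If moreover all tropes pass through $p$, then $F$ has an irreducible contact quadric.
\end{lem}

\begin{proof}
Write $f=\sum_{i=2}^6f_it^{6-i}$, with $p$ the point where only $t$ is nonzero. The conic $f_2=0$ is smooth. The tropes through $p$ correspond to lines of $\PP^2$ on which $f=(g_1t^2+g_2t+g_3)^2$.

Each such line is tangent to the conic at the zero of $g_1$, and $f_3=2g_1g_2$ vanishes there. So $f_2$ divides $f_3$, and after a translation of $t$ we have $f_3=0$. Then $g_2=0$ on each line, so $f_5=2g_2g_3$ vanishes on eight lines and is zero. The octic $D=f_4^2-4f_2f_6$ vanishes on the lines as well. It is nonzero because $f$ is reduced, and this proves the first assertion.

Identify $\PP^2$ with the symmetric square of $\PP^1$, so that $f_2=(u-v)^2$. Then $D=P(u)P(v)$ for a binary octic $P$. Write $P=P_1P_2$ with $P_1,P_2$ quartics, and define ternary forms $m$ and $c$, of degrees $4$ and $3$, by
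$$2m=P_1(u)P_2(v)+P_1(v)P_2(u),\qquad 4(u-v)c=P_1(u)P_2(v)-P_1(v)P_2(u).$$
Then $m^2-D=4f_2c^2$. In particular $m=\pm f_4$ on the conic. After changing the sign of $m$ if necessary, $m=f_4+2f_2b$ for a quadratic form $b$, and we get $f_2b^2+f_4b+f_6=c^2$. This says that $f\equiv c^2$ modulo $t^2-b$, so $t^2-b$ is a contact quadric. If it were reducible, its components would be tropes not passing through $p$.
\end{proof}

\begin{prop}\label{quadric}
If $\mu\ge60$ and $Y$ is irrational, then $F$ has an irreducible contact quadric.
\end{prop}

\begin{proof}
A set of nodes is \emph{even} if the sum of the corresponding exceptional curves is divisible by $2$ in the Picard group of the minimal resolution of $F$. We use three known facts.
\begin{enumerate}
\item The even sets form a binary linear code of dimension at least $\mu-53$ (\cite{Be}, cf.\ \cite[\S1]{CT}).
\item A nonempty even set has $24$, $32$, $40$ or $56$ elements \cite{CT}.
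\item An even set with $24$ elements has the form $q=g=s=0$, where $f=g^2-qs$ and $q$ is a quadric (\cite{CC}, \cite{En}).
\end{enumerate}
The set in (3) is determined by $q$, since it consists of the nodes along whose exceptional curve $q$ vanishes to odd order.

Fix $60$ nodes. By (1), the even sets contained in them include a subcode of dimension $7$. Each node lies in at most $64$ of its $128$ words. If $n$ of these words have weight $24$, then by (2)
$$24n+32(127-n)\le 60\cdot64,$$
that is, $n\ge28$.

Suppose that there is no irreducible contact quadric. Then each of these $n$ words is determined by a pair of tropes, so there are at least eight tropes. By Lemma \ref{three}, any three tropes have a node in common.

Fix one trope. The others cut on it at least seven distinct lines. Any two of these lines meet at a node, and each of them contains at most three nodes. If the lines are not concurrent, then at most three of them pass through any point. Hence there are exactly seven, and they form the Fano configuration, which does not exist over $\CC$. So all tropes pass through one node, and Lemma \ref{eight} gives a contradiction.
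\end{proof}

\section{Quartic threefolds containing a plane}

In this section and the next, $X\subset\PP^4$ is a quartic threefold with terminal singularities. These are isolated, which has two consequences. Every hyperplane section of $X$ is reduced. Moreover, three planes of $X$ through a common line cannot span $\PP^4$, since $X$ would be singular along the line.

We say that two planes of $X$ are \emph{adjacent} if they meet in a line. By the last remark, a plane adjacent to two adjacent planes lies in the hyperplane that they span.

\begin{prop}\label{planes}
If $X$ is irrational and contains a plane, then $r(X)\le8$. If $r(X)=8$, then eight planes of $X$ pass through one singular point.
\end{prop}

\begin{proof}
Let $\Pi\subset X$ be any plane. The blow up of $\Pi$ is a small modification of $X$, so it is terminal and has the same class group. It is fibred over $\PP^1$ by the cubic surfaces residual to $\Pi$ in the hyperplanes through $\Pi$, and Lemma \ref{cubic} applies. A plane meeting $\Pi$ in a single point is swept out by a $k$-line of the generic fibre. Hence
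\begin{equation}\label{nonadj}
\text{at most three other planes are not adjacent to any given plane.}
\end{equation}

Let $H_1,\dots,H_j$ be the hyperplanes through $\Pi$ in which the residual cubic is reducible. This cubic contains $n_i$ planes, where $n_i=1$ or $3$, and it has $2$ or $3$ components respectively. Lemma \ref{cubic} gives
$$r(X)\le 4+\sum_i\frac{n_i+1}2 .$$
Let $\Pi'\ne\Pi$ be a plane of $X$ in $H_i$. The planes adjacent to $\Pi$ and not contained in $H_i$ are not adjacent to $\Pi'$. So \eqref{nonadj} gives $\sum_{l\ne i}n_l\le3$ for every $i$. It follows that $r(X)\le8$, and that equality forces $(n_i)$ to be $(3,3)$ or $(1,1,1,1)$, for every plane $\Pi$.

Assume that $r(X)=8$. If $\Pi$ has type $(3,3)$, then so do the three other planes in $H_1$. Each of them is adjacent to three planes outside $H_1$. These nine planes are distinct and not adjacent to $\Pi$, which contradicts \eqref{nonadj}. Hence every plane is adjacent to exactly four others, and no two of these four are adjacent.

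Let $B_1,\dots,B_4$ be the planes adjacent to a plane $A_1$, and let $A_1,\dots,A_4$ be those adjacent to $B_1$. By \eqref{nonadj}, $A_2,A_3,A_4$ are all the planes not adjacent to $A_1$. So each $B_j$ is adjacent to all the $A_i$. The lines $A_i\cap B_j$ and $A_l\cap B_j$ meet, hence the point $A_i\cap A_l$ lies on every $B_j$. Thus all eight planes pass through the point $B_1\cap B_2$. This point is singular, since $B_1$ and $B_2$ span $\PP^4$.
\end{proof}

\section{Quartic threefolds without planes, and the upper bound}

We recall the results of Prokhorov that we need.

\begin{thm}[{\cite[Thms.~1.1 and 3.1, Prop.~3.2]{Pr}}]\label{mmp}
{\rm(a)} Assume that $X$ contains no plane. Then there are a small factorialization $X_0\to X$, divisorial contractions $X_0\to\dots\to X_n=V$, and a Mori fibre space $\pi:V\to Z$, with the following properties. The singularities of $V$ are factorial and terminal. The system $|-K_V|$ defines a morphism which contracts finitely many curves and is an embedding elsewhere. Each contraction increases $(-K)^3$ by at least $2$. The base $Z$ is a point, $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$.

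{\rm(b)} An irrational factorial terminal Fano threefold with Picard number $1$ and $(-K)^3>16$ is a smooth cubic threefold.
\end{thm}

Put
$$J=r(V)+\tfrac12(-K_V)^3=r(V)+h^0(-K_V)-3 .$$
By (a) we have $J\ge r(X)+2$. The threefold $V$ is rationally connected, and $-K_V$ has no higher cohomology. We consider the possible bases in turn.

\begin{lem}\label{dp}
If $Z=\PP^1$ and $J\ge10$, then $V$ is rational.
\end{lem}

\begin{proof}
Let $d$ be the degree of the fibres. We have $d\ge3$, since $|-K_V|$ is birational on a general fibre, and $V$ is rational if $d\ge5$. So let $d$ be $3$ or $4$.

Since $V$ is factorial and $\pi$ is extremal, all fibres are integral Gorenstein del Pezzo surfaces. They are therefore cubics, respectively intersections of two quadrics (\cite{Fu}, \cite{Re}). Thus $V\subset\PP(\E)$, where
$$\E=\pi_*\OO(-K_V)=\bigoplus_{i=0}^d\OO(a_i),\qquad a_0\ge\dots\ge a_d .$$
As $h^0(-K_V)\ge11$, we have $\sum a_i\ge10-d$.

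Let $x_0,\dots,x_d$ be the fibre coordinates. In an equation of twist $b$, the coefficient of $x_{i_1}\cdots x_{i_m}$ is a form of degree $a_{i_1}+\dots+a_{i_m}-b$ in the coordinates $(s,t)$ of $\PP^1$. The generic fibre is smooth of Picard number $1$. So it contains no line and no conic defined over $k$, and its equations do not all have constant coefficients.

\emph{The case $d=3$.} By adjunction the cubic equation has twist $b=\sum a_i-2\ge5$. The line $x_0=x_1=0$ is not contained in the generic fibre, so $b\le3a_2$ and $a_2\ge2$. The generic fibre is not singular at $(0:0:0:1)$, so $b\le a_0+2a_3$, that is, $a_1+(a_2-a_3)\le2$. Hence $a_1=a_2=a_3=2$ and $b=a_0+4\le6$. Then $a_0=2$ and the equation has constant coefficients, a contradiction.

\emph{The case $d=4$.} Let $Q_1,Q_2$ be the two quadrics, with twists $b_1\ge b_2$. By adjunction $b_1+b_2=\sum a_i-2\ge4$. The quadric $Q_1$ does not contain the plane $x_0=x_1=0$, the generic fibre does not contain the line $x_0=x_1=x_2=0$, and $Q_1$ has rank at least $4$. These three facts give
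\begin{equation}\label{twists}
b_1\le2a_2,\qquad b_2\le2a_3,\qquad b_1\le a_0+a_3 .
\end{equation}

Assume first that $b_2\le2a_4$. Then $\sum a_i-2\le2a_2+2a_4$, that is,
$$a_0+(a_1-a_2)+(a_3-a_4)\le2 .$$
Since $a_0\ge2$, equality holds. So $a_0=2$, $a_1=a_2$, $a_3=a_4$ and $(b_1,b_2)=(2a_2,2a_4)$.

If $a_2=2$, then \eqref{twists} gives $a_4=2$, and the equations have constant coefficients. Hence $(a_i)=(2,1,1,1,1)$ and $b_1=b_2=2$. Now $Q_1,Q_2$ are quadratic forms in $sx_0,tx_0,x_1,\dots,x_4$, and $V$ is birational to an intersection of two quadrics in $\PP^5$. A smooth fibre of $\pi$ is a hyperplane section of this intersection, which is therefore smooth along a line. Projection from the line is birational onto $\PP^3$.

Assume now that $b_2>2a_4$. Then $(0:0:0:0:1)$ lies on the generic fibre, and smoothness at this point gives $b_1\le a_0+a_4$ and $b_2\le a_1+a_4$. Adding these, we get $a_2+(a_3-a_4)\le2$. By \eqref{twists} we have $a_2\ge1$ and $a_3>a_4$, so equality holds throughout. Using \eqref{twists} again we find $b_1=b_2=2$ and $(a_i)=(2,2,1,1,0)$.

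After a linear change of $x_0,x_1$ the equations are $x_0x_4+q_1=x_1x_4+q_2=0$, where $q_1,q_2$ do not involve $x_4$. Put $x_1=\tau x_0$ and eliminate $x_4$. What remains is the nonzero equation $\tau q_1=q_2$, which is quadratic in $sx_0,tx_0,x_2,x_3$. So $V$ is birational to a fibration in quadric surfaces or planes over a curve. The curve is rational because $V$ is rationally connected, and $V$ is rational by Tsen's theorem.
\end{proof}

\begin{lem}\label{conic}
Assume that $Z$ is a surface, that $V$ is irrational, and that $J\ge10$. Then $J\le14$, and $V$ is smooth with $h(V)=5$.
\end{lem}

\begin{proof}
By \cite{Cu}, $V$ is a conic bundle in $\PP(\E)$, where $\E=\pi_*\OO(-K_V)$ has rank $3$. If $A=c_1(\E)$, adjunction shows that the discriminant curve $\Delta$ has class $-3K_Z-A$.

The anticanonical map is generically an embedding on each fibre, so the image of each fibre spans a plane. Hence $\E$ is globally generated and $A$ is nef. Two general sections give an exact sequence
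\begin{equation}\label{serre}
0\to\OO^2\to\E\to\mathcal I_W(A)\to0,
\end{equation}
where $W$ is a finite scheme of length $c_2=c_2(\E)$. Taking Euler characteristics we get $h^0(-K_V)=2+h^0(A)-c_2$.

We claim that $c_2\ge2$ if $A$ is ample and $|K_Z+A|$ has no base points. Otherwise $H^1(\mathcal I_W(K_Z+A))=0$, and \eqref{serre} splits by Serre duality. As $\E$ is locally free, $W$ is then empty and $\E=\OO^2\oplus\OO(A)$. The anticanonical map sends the divisor $V\cap\PP(\OO^2)$ into a line, which is impossible.

Let $Z=\PP^1\times\PP^1$. Since $V$ is irrational, $\Delta$ has degree at least $4$ on both rulings. So $A=(a_1,a_2)$ with $a_i\le2$, and $J=2+h^0(A)-c_2$. If $A=(2,2)$ then $J\le9$ by the claim, and otherwise $J\le8$. So this case does not occur.

Let $Z=\PP^2$ and $A=\OO(a)$, so that $\deg\Delta=9-a$ and $J=1+h^0(A)-c_2$. The pencil of lines through a point $z$ turns $V$ into a conic bundle over $\PP^1_k$. If $z$ is a general point of $\Delta$, the fibre over $z$ consists of two lines defined over $\CC$, and one of them can be contracted. So $V$ would be rational if $\deg\Delta\le4$, and we have $a\le4$. For $a\le2$ we get $J\le7$, and for $a=3$ the claim gives $J\le9$. Hence $a=4$, the curve $\Delta$ is a quintic, and $J=16-c_2\le14$.

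Suppose that $V$ has a singular point, lying over $z$, and choose fibre coordinates in which it is $(0:0:1)$. On the generic line through $z$, with local parameter $u$ at $z$, the equation of $V$ has the form
$$Q(x_0,x_1)+ux_2L(x_0,x_1)+u^2x_2^2\,e=0,$$
where $Q$ is quadratic, $L$ is linear, and all coefficients are regular at $u=0$. Taking $ux_2$ as a new coordinate divides the discriminant by $u^2$. At most three singular fibres remain, so $V$ is rational, a contradiction.

Thus $V$ is a standard conic bundle, and $h(V)=p_a(\Delta)-1=5$ by \cite{Be2}.
\end{proof}

\begin{prop}\label{noplanes}
If $X$ is irrational and contains no plane, then $r(X)-h(\hat X)\le7$ for every projective resolution $\hat X$ of $X$.
\end{prop}

\begin{proof}
We may assume that $r(X)\ge8$, so that $J\ge10$. If $Z$ is a point, then $V$ is a smooth cubic by Theorem \ref{mmp}(b), and $J=13$, $h(V)=5$. Together with Lemmas \ref{dp} and \ref{conic}, this shows that in all cases $V$ is smooth, $h(V)=5$ and $r(X)\le J-2\le12$.

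The inverse of $\hat X\dashrightarrow V$ contracts no divisor. So $\hat X$ and $V$ have a common open set $U$ whose complement in $V$ has codimension at least $2$. Then $H^3(V,\QQ)$ injects into the weight $3$ part of $H^3(U,\QQ)$, and this part is a quotient of $H^3(\hat X,\QQ)$. Hence $h(\hat X)\ge5$.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
By Proposition \ref{quadric} we can write $f=g^2-qs$ with $q$ an irreducible quadric. Consider the quartic
$$X=\{qy^2+2gy+s=0\}\subset\PP^4,$$
and let $o$ be the point where only $y$ is nonzero. The blow up of $X$ at $o$ is the threefold $Y'$ of \eqref{small}. So $X$ is nodal away from $o$. At $o$ it has an isolated double point whose tangent cone has rank at least $3$. Hence $X$ is terminal.

The exceptional divisor over $o$ is irreducible, so $r(X)=r(Y)-1$. Moreover $\hat Y$ dominates $Y'$, so it is a resolution of $X$. By \eqref{clemens},
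$$r(X)-h(\hat Y)=\mu-52\ge8 .$$
By Proposition \ref{noplanes}, $X$ contains a plane. By Proposition \ref{planes}, $r(X)=8$ and $\mu=60$, and eight planes of $X$ pass through a singular point $p$.

The lines of $X$ through $o$ correspond to the finitely many points $q=g=s=0$. So no plane of $X$ contains $o$. In particular $p$ is a node of $Y'$, and it lies over a node of $F$. On each of the eight planes $y$ is a linear form in the other coordinates, and $f=(qy+g)^2$. So these planes project from $o$ to tropes through that node.

Finally, the eight tropes are distinct. Indeed, if two of the planes lay in a hyperplane through $o$, the residual quadric would be singular at $o$, and $X$ would contain infinitely many lines through $o$.
\end{proof}

\section{The example with 60 nodes}

We shall construct a quartic threefold of the form $t^2q+e=0$, where the quartic surface $e=0$ meets the quadric $q=0$ in eight lines and has four nodes.

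Let $M_0$ be the lattice of rank $12$ generated by $H$ and by $A_i,B_i,N_i$ for $1\le i\le4$, subject to the relation $A+B=2H$. Here $A$, $B$, $N$ denote the sums of the $A_i$, $B_i$, $N_i$. The intersection numbers are
$$H^2=4,\qquad A_i^2=B_i^2=N_i^2=-2,\qquad HA_i=HB_j=A_iB_j=1,$$
and all other products of generators vanish. Put
$$M=M_0+\ZZ\,\tfrac12(B+N).$$
This is an even lattice of signature $(1,11)$, and it contains none of $A/2$, $B/2$, $N/2$.

For $x\in M$ put $d=xH$ and $m=xA-d$, and consider the vectors $\alpha=(xA_i)$, $\beta=(xB_i)$, $\nu=(xN_i)$ of $\ZZ^4$. Then $\sum\alpha_i=d+m$ and $\sum\beta_i=d-m$. One checks on generators that
\begin{equation}\label{parity}
\text{in each of $\alpha,\beta,\nu$ the four entries have the same parity.}
\end{equation}
The space $M\otimes\QQ$ is the orthogonal sum of the spans of $H$, of $A-H$, of the $A_i-A_j$, of the $B_i-B_j$ and of the $N_i$. Since $(A-H)^2=-12$, this gives
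\begin{equation}\label{square}
2x^2=d^2+\frac{m^2}3-|\alpha|^2-|\beta|^2-|\nu|^2 .
\end{equation}

\begin{lem}\label{lattice}
Let $x\in M$.
\begin{enumerate}
\item If $x^2=0$, then $d\ne1,2$.
\item If $x^2=-2$ and $d=0$, then $x=\pm N_i$.
\item If $x^2=-2$ and $d=1$, then $x$ is one of the $A_i$, $B_i$.
\item If $x^2=-2$, $d=2$ and $m=0$, then $\nu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{square} and \eqref{parity}, $m$ is divisible by $3$ and $m\equiv d\pmod 2$. Since $|\alpha|^2+|\beta|^2\ge(d^2+m^2)/2$, we also have $m^2\le3d^2-12x^2$.

If $d=2$ and $m=0$, then $|\alpha|^2,|\beta|^2\ge4$ by \eqref{parity}, so $2x^2\le-4-|\nu|^2$. This proves (4). In (1), the bound on $m$ excludes $d=1$, and for $d=2$ it forces $m=0$, which we have just seen to be impossible.

In (2) we get $m=0$ and $|\alpha|^2+|\beta|^2+|\nu|^2=4$. So $x=\pm N_i$, or else $x$ is congruent modulo $M_0$ to one of $A/2$, $B/2$, $N/2$. The latter is impossible.

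In (3) we get $m=\pm3$ and $|\alpha|^2+|\beta|^2+|\nu|^2=8$. By symmetry assume $m=-3$. Then $\nu=0$ and $\beta=(1,1,1,1)$, and up to order $\alpha$ is $(-2,0,0,0)$ or $(1,-1,-1,-1)$. So $x$ is $A_i$ or $A/2-A_i$, and the second class is not in $M$.
\end{proof}

\begin{prop}\label{K3}
There is a quartic surface $T=\{e=0\}\subset\PP^3$ with exactly four nodes and no other singularities, whose minimal resolution $S$ has Picard lattice $M$. It contains exactly eight lines $A_i,B_j$, which are cut out by a smooth quadric $q=0$. No node lies on this quadric, or on a plane spanned by some $A_i$ and $B_j$.
\end{prop}

\begin{proof}
The classes $A_1,B_1,N_1,\frac12(B+N)$ span a lattice of odd determinant, and the $N_i$ span one of determinant $16$. So the discriminant group of $M$ is generated by $8$ elements. Since $8<22-12$, the lattice $M$ embeds primitively in the K3 lattice \cite[Cor.~1.12.3]{Ni}. By the surjectivity of the period map it is the Picard lattice of a K3 surface $S$. After applying reflections and a change of sign, we may assume that $H$ is nef and that the $N_i$ are effective.

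By Lemma \ref{lattice}(1), (2) and \cite{SD}, $|H|$ maps $S$ birationally onto a normal quartic $T$, and contracts exactly the four curves $N_i$. The classes $A_i,B_j$ are effective of degree $1$, so each is the sum of a line and of curves $N_l$. By Lemma \ref{lattice}(3) they are themselves lines, and there are no other lines. They are disjoint from the $N_l$. As $A+B=2H$, they are cut out by a quadric, which is smooth because it contains four skew lines.

Suppose that a node lies on the plane spanned by $A_i$ and $B_j$. It then lies on the residual conic, which is irreducible because no line of $T$ contains a node. The strict transform of this conic has $x^2=-2$, $d=2$, $m=0$ and $\nu\ne0$. This contradicts Lemma \ref{lattice}(4).
\end{proof}

From now on $X=\{t^2q+e=0\}\subset\PP^4$.

\begin{lem}\label{37}
The quartic $X$ has exactly $37$ singular points, all of them nodes.
\end{lem}

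\begin{proof}
The point where only $t$ is nonzero is a node, since $q$ has rank $4$. The singular points with $t=0$ are the four nodes of $T$, and they are nodes of $X$ because $q\ne0$ there.

Any other singular point satisfies $q=e=0$ and $de=-t^2dq$. So it lies over one of the $16$ points $A_i\cap B_j$. Near such a point there are local coordinates $q,z_1,z_2$ in which $e=\kappa q+z_1z_2$, with $\kappa$ a unit. The equation $(t^2+\kappa)q+z_1z_2=0$ then has two nodes. The total is $1+4+32$.
\end{proof}

\begin{lem}\label{60}
The quartic $X$ is birational to the double solid of a nodal sextic with exactly $60$ nodes.
\end{lem}

\begin{proof}
Choose coordinates in which a node $n$ of $T$ is the point where only $y$ is nonzero, and
$$q=y^2+q_2,\qquad e=e_2y^2+2e_3y+e_4,$$
where $q_2$ and the $e_i$ are ternary forms. Projection from $n$ makes $X$ birational to the double solid branched along
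$$f=(t^2+e_2)(t^2q_2+e_4)-e_3^2=q_2t^4+f_4t^2+f_6,$$
where $f_4=e_2q_2+e_4$ and $f_6=e_2e_4-e_3^2$.

The octic
$$D=f_4^2-4q_2f_6=(e_4-e_2q_2)^2+4q_2e_3^2$$
is the resultant of $q$ and $e$ with respect to $y$. So it is the product of the projections of the eight lines. These are tangent to the smooth conic $q_2=0$, and they are distinct by Proposition \ref{K3}. Hence $D=0$ has exactly $28$ singular points. They are nodes, and none lies on the conic.

No line of $T$ passes through $n$. So the blow up of $T$ at $n$ is a finite double cover of $\PP^2$, branched along $f_6=0$. The singularities of this curve are therefore three nodes, the images of the other nodes $n'$ of $T$. The line joining $n$ and $n'$ meets $T$ only in these two points, so $D\ne0$ at the three nodes of $f_6$.

It follows that $f_4\ne0$ at these three points, where $D=f_4^2$. Also $f_4\ne0$ at the $28$ nodes of $D$, since otherwise $4q_2f_6=f_4^2-D$ would be singular there.

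We can now list the singular points of $f=0$. The point where only $t$ is nonzero is a node. The singular points with $t=0$ lie over the three nodes of $f_6$, and they are nodes because $f_4\ne0$. For the other points we use the identity
$$4q_2f=(2q_2t^2+f_4)^2-D .$$
It shows that they lie over the nodes of $D$ and satisfy $2q_2t^2+f_4=0$. Over each node of $D$ there are two such points, and both are nodes. The total is $1+3+56=60$.
\end{proof}

\begin{prop}\label{irr}
The quartic $X$ is not stably rational.
\end{prop}

\begin{proof}
\emph{Step 1: a conic bundle.}
Choose coordinates with $A_1=\{x_2=x_3=0\}$, $A_2=\{x_0=x_1=0\}$ and $q=x_0x_3-x_1x_2$. Substitute $(x_0,x_1,x_2,x_3)=(\xi u_0,\xi u_1,\zeta v_0,\zeta v_1)$ and divide by $\xi\zeta$. Then $X$ becomes birational to the conic bundle
\begin{equation}\label{cb}
\delta t^2+a\xi^2+2b\xi\zeta+c\zeta^2=0
\end{equation}
over $\PP^1\times\PP^1$. Here $\delta=u_0v_1-u_1v_0$, and $a,b,c$ have bidegrees $(3,1)$, $(2,2)$, $(1,3)$.

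The diagonal $\delta=0$ corresponds to the quadric $q=0$. Since $T$ cuts the eight lines on this quadric, the restrictions of $a,b,c$ to the diagonal are constant multiples of one binary quartic. Its four zeros correspond to the lines $B_j$.

The surface $T$ is isomorphic to $\{a\xi^2+2b\xi\zeta+c\zeta^2=0\}$. The induced map $\varphi:S\to\PP^1\times\PP^1$ has degree $2$. It pulls back $\OO(1,0)$ and $\OO(0,1)$ to $G=H-A_2$ and $G'=H-A_1$, and it contracts exactly the $B_j$ and the $N_i$. So the branch curve $b^2-ac=0$ has exactly eight singular points, all of them nodes.

At the four points $\varphi(B_j)$ the forms $a,b,c$ vanish, so they generate the maximal ideal. They have no other common zero. The four points $\varphi(N_i)$ are not on the diagonal.

Let $\Sigma$ be the blow up of the eight nodes. Then $S\to\Sigma$ is a finite double cover, and its ramification curve $R$ is smooth, of class $2G+2G'-B-N$.

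The conic \eqref{cb} over $\CC(\Sigma)$ is unramified outside the image of $R$. Indeed, along the diagonal it degenerates to two lines defined over $\CC$. Along the exceptional curve over $\varphi(B_j)$ we can divide the equation by a uniformizer, and then its discriminant is a unit. Along the exceptional curve over $\varphi(N_i)$ the form has rank $2$ and its discriminant has valuation $2$.

\emph{Step 2: $R$ has two components.}
We have $R\sim2\epsilon$, where $\epsilon=G+G'-\frac12(B+N)\in M$ satisfies $\epsilon^2=0$ and $\epsilon H=4$. So $h^0(\epsilon)\ge2$ and $h^0(R)\ge3$. An irreducible curve of square zero on $S$ moves only in a pencil, so $R$ is reducible.

The pull back of the diagonal is the reduced divisor $A_3+A_4+B\sim G+G'$. Hence $A_3$ and $A_4$ are not components of $R$. Since $RA_3=RA_4=0$, they are disjoint from $R$. The divisor
$$R+N\sim G+G'+A_3+A_4$$
is nef with square $8$, so it is connected.

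We have $RN_i=2$ for each $i$. If a component $\Gamma$ of $R$ had all $\Gamma N_i$ even, then $\Gamma$ and the $N_i$ which meet it would form a connected component of $R+N$. This is impossible, because $R$ is reducible. By \eqref{parity}, all $\Gamma N_i$ are odd. So $R$ has exactly two components, and each of them meets each $N_i$ once.

\emph{Step 3: both residues are nontrivial.}
Let $\Gamma$ be one of the two components. On $\Gamma$ the triple $(a,b,c)$ is proportional to $(\zeta^2,-\xi\zeta,\xi^2)$, and the ideal $(a,b,c)$ defines the divisor $B|_\Gamma$. So the divisors of $a$ and $\delta$ on $\Gamma$ are $(2A_1+B)|_\Gamma$ and $B|_\Gamma$.

The residue of \eqref{cb} along the image of $\Gamma$ is the double cover defined by $\sqrt{-a\delta}$, where $a\delta$ has bidegree $(4,2)$. This cover is \'etale, and it corresponds to the $2$-torsion class
$$\eta=(A_1+B-2G-G')|_\Gamma=(A_1+A_2-H)|_\Gamma .$$
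For the last equality we used that $B-G-G'\sim-A_3-A_4$ is trivial on $\Gamma$.

Put $d=H\Gamma$. Since $\deg\eta=0$, we have $(A_1+A_2)\Gamma=d$, so $m=0$ for the class of $\Gamma$. Moreover
$$\Gamma^2=\Gamma R=(G+G')\Gamma-4=d-4 .$$
So $d$ is even and positive, and $d=2$ is excluded by Lemma \ref{lattice}(4). As $HR=8$, both components have degree $4$ and genus $1$.

The curve $\Gamma$ meets each $N_i$ once, so it embeds in $\PP^3$ as an elliptic quartic curve. Such a curve is linearly normal and has no trisecant, so $A_1$ and $A_2$ are both secant lines. If $\eta$ were trivial, a plane would cut the divisor $(A_1+A_2)|_\Gamma$ on $\Gamma$. This plane would contain the two skew lines $A_1$ and $A_2$, which is absurd.

Thus $X$ is birational to a conic bundle over the rational surface $\Sigma$ whose ramification curve consists of two disjoint smooth curves, each with a nontrivial \'etale double cover. By Artin and Mumford \cite[\S\S3--4]{AM}, a smooth projective model of $X$ has nonzero torsion in $H^3(\,\cdot\,,\ZZ)$. Hence $X$ is not stably rational.
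\end{proof}

Main Theorem B follows from Lemmas \ref{37} and \ref{60} and Proposition \ref{irr}.

The same example is also extremal among quartic threefolds.

\begin{cor}
The largest number of nodes of an irrational nodal quartic threefold is $37$. The quartic $X$ above has $r(X)=8$.
\end{cor}

\begin{proof}
If $\hat X$ is the blow up of the nodes of a quartic threefold with $\mu$ nodes, then $r(X)-h(\hat X)=\mu-29$ by \cite{Cy}. Now apply Propositions \ref{planes} and \ref{noplanes}, and note that our quartic contains the cones over the eight lines.
\end{proof}

\end{document}
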